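\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{TEO}{Theorem}[section]
\newtheorem{LEM}[TEO]{Lemma}
\newtheorem{PROP}[TEO]{Proposition}
\newtheorem{COR}[TEO]{Corollary}
\newtheorem{CLA}[TEO]{Claim}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\Co{\mathbb C}
\newcommand\rk{\operatorname{rk}}
\newcommand\cd{\operatorname{cd}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Large orbits of zero-cycles on a very general abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a very general abelian variety of dimension $g\geq 4$. We prove that the map $A^k\to CH_0(A)$ can have a $d$-dimensional fiber only if $k\geq d+\frac1g\min(d,2^g)^{\varepsilon}$, where $\varepsilon>0$ is an absolute constant. For large $d$, the linear lower bound on $k-d$ due to Colombo, Martin, Naranjo and Pirola thus becomes exponential in $g$. The main step is to show that an orbit of nearly maximal dimension is swept out by large orbits supported on surfaces.
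\end{abstract}

\maketitle
\setlength{\parskip}{.1in}

\section{Introduction and Results}

Let $A$ be a complex abelian variety of dimension $g$. An \emph{orbit of degree $k$} will be an irreducible subvariety $T\subset A^k$ on which the class $[x_1]+\dots+[x_k]\in CH_0(A)$ is constant, and $k-\dim T$ will be called its \emph{defect}. We write $\nu_d(A)$ for the least degree of a $d$-dimensional orbit. Voisin proved in \cite{V} that the defect is always positive, and observed that it can equal $1$ when $A$ has an elliptic factor.

Much more is expected when $A$ is very general. After work of Pirola \cite{P1} and Alzati--Pirola \cite{AP} in small degrees, Voisin showed that $\nu_1(A)$ tends to infinity with $g$, and Martin \cite{M} found linear lower bounds for $\nu_1$ and $\nu_2$. Colombo, Martin, Naranjo and Pirola then proved in \cite{CMNP} that
\begin{equation}\label{cmnp}
\nu_d(A)\geq d+(g+1)/2
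\end{equation}
for $g\geq 3$ and all $d>0$, with the restriction $d\leq g$ if $g$ is odd. See \cite{CM} for a survey and for the applications to measures of irrationality.

\begin{remark}\label{rem}
As noted in \cite{V}, a curve of genus $\gamma$ in $A$ gives, through its linear systems, orbits of defect at most $\gamma$ in every degree. Such a curve has $\gamma>g(g-1)/2$ when $g\geq4$ \cite{P2}, and its degree for a principal polarization is exponentially large \cite{ES}. This suggests that \eqref{cmnp} is far from sharp for large $d$. However, bounds for curves do not apply directly to orbits, since the points of the cycles in an orbit may fill up all of $A$.
\end{remark}

Our main result holds for all orbits.

\begin{TEO}\label{main}
There is an absolute constant $\varepsilon>0$ such that, for a very general abelian variety $A$ of dimension $g\geq 4$ and every $d>0$,
$$\nu_d(A)\geq d+\frac1g\min(d,2^g)^{\varepsilon}.$$
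\end{TEO}

\begin{COR}\label{cor}
For $A$ as above and $k\geq 2^{g+1}$, the maximal dimension $d_k$ of an orbit of degree $k$ satisfies
$$k-(2g)^g\leq d_k\leq k-2^{\varepsilon g}/g.$$
\end{COR}

The difficulty raised in Remark \ref{rem} is handled by the following structure theorem.

\begin{TEO}\label{structure}
There is an absolute constant $C$ with the following property. On a very general abelian variety of dimension $g\geq 4$, a general point of an orbit $T$ of defect $c$ lies on an orbit $T'\subset T$ of codimension at most $(gc)^C$ whose $k$ projections to $A$ all have dimension at most $2$.
\end{TEO}

The constant $\varepsilon$ is effective but small. Theorem \ref{main} improves \eqref{cmnp} once $g$ is large and $d$ exceeds a fixed power of $g$. It gives nothing new for $d\leq g$, hence nothing new on the degree of irrationality. One would like the defect to be exponential for every $d\geq 1$, and we have not been able to prove this.

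The proof uses Mumford's theorem \cite{Mu} on the total space of a family, that is, adjoint forms in the sense of \cite{CP} and \cite{P2}. For Theorem \ref{structure} we degenerate $A$ to a $\Co^*$-extension and vary the extension class, a technique which for curves goes back to Bardelli and Pirola \cite{BaP}. The exponential comes from a maximal degeneration. Such degenerations also underlie \cite{ES}, where they are used in a different way.

Section 2 deduces the three statements from two claims. Sections 3 and 4 each prove one of them.

\section{Proofs}

The statements are invariant under isogeny, so we use principal polarizations. Families $\mathcal A\to S$ are always \'etale over a fine moduli space, and $N=\dim S=g(g+1)/2$. An orbit on a very general $A$ is a fiber of a family of orbits $\mathcal T\subset\mathcal A^k$. We shrink $S$ and pass to \'etale covers without comment.

A quantity is \emph{$c$-small} if it is at most $(g(c+1))^{C}$ for an absolute constant $C$. For $T\subset A^k$ irreducible and a set of indices $J$, let $x_J:T\to A^J$ be the projection. The \emph{rank of $i$ over $J$} is $\dim x_{J\cup\{i\}}(T)-\dim x_J(T)$; it does not increase when $J$ grows. A \emph{$\rho$-chain} is a sequence of indices, each of rank at least $\rho$ over its predecessors.

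\begin{CLA}\label{chain}
On a very general abelian variety of dimension $g\geq4$, the length of a $3$-chain of an orbit of defect $c$ is $c$-small.
\end{CLA}

To state the second claim, write locally $\mathcal A_s=V/(\Z^g+\tau\Z^g)$, where $V=\Co^g$ has basis $\mathbf e_a$ and coordinate $z$. Let $\Omega$ be the span of the entries $\tau_{ab}$, regarded as linear forms on symmetric matrices. The tangent spaces of $\mathcal A$ become $V\oplus\Omega^*$. A \emph{$\rho$-plane} is a subspace spanned by independent vectors $v_1,\dots,v_\rho\in V$ and the graph of some $\phi\in V\otimes\Omega$.

In the tensor product of algebras $E=\bigwedge V\otimes\bigwedge\Omega$, the coefficients of $v_1\cdots v_\rho\exp\phi$ are the Pl\"ucker coordinates of this plane, up to fixed signs. Let $\overline E$ be the quotient of $E$ by the ideal generated by the elements
$$\tau\lambda=\sum_{a,b}\lambda_b\,\mathbf e_a\otimes\tau_{ab},\qquad\lambda\in\Co^g.$$
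The \emph{class} of the plane is the image of $v_1\cdots v_\rho\exp\phi$ in $\overline E$. It is nonzero and is defined up to a scalar.

A section of $\Omega^{N+\rho}_{\mathcal A}|_{\mathcal A_s}$ has $\Z^g$-periodic coefficients of polynomial growth on $V$, so these are constant. Invariance under $z\mapsto z+\tau\lambda$ says exactly that the section kills the above ideal. Hence the class of a plane is its evaluation functional on these sections, and linear dependence of classes is an algebraic condition that does not depend on the chart.

Let $\eta$ be a form of degree $N+\rho>N$ on $\mathcal A$, and let $t_0$ be a section of a family of orbits $\mathcal T\to S$. By Mumford's theorem \cite{Mu}, two families of rationally equivalent cycles induce the same form. So $\sum x_i^*\eta$ is pulled back from $S$ by way of $t_0$, and it vanishes for degree reasons. In other words, if $v_1,\dots,v_\rho$ are tangent to a fiber $T$ and $\phi=(\phi_i)$ is the derivative of a local section of $\mathcal T$ through the same point, then
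\begin{equation}\label{mumford}
\sum_{i=1}^k v_{1,i}\cdots v_{\rho,i}\exp\phi_i=0\quad\text{in }\overline E\qquad(\rho\geq1).
\end{equation}

Set $\beta=(10/7)^{1/16}$ and $\Gamma=\beta^{g-10}/g^6$.

\begin{CLA}\label{span}
Let $g\geq 4$, let $\rho\in\{1,2\}$, and let $x:\mathcal C\to\mathcal A$ be a family of nonconstant maps from smooth projective curves. The following holds for all $s$ in a nonempty analytic open subset of $S$. If for all but finitely many $p\in\mathcal C_s$ we choose a $\rho$-plane containing $x_*T_p\mathcal C$, then the classes of these planes span a space of dimension at least $\Gamma$.
\end{CLA}

We assume both claims for the rest of this section.

\begin{proof}[Proof of Theorem \ref{structure}]
Take a maximal $3$-chain $J$ and let $T'$ be a component of a general fiber of $x_J$. Its codimension is at most $g|J|$. Apply Claim \ref{chain} and recall that $c\geq1$.
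\end{proof}

The next lemma is a variant of Theorem 2.5 of \cite{BP}.

\begin{LEM}\label{forms}
Let $\alpha_i$ be finitely many nonzero decomposable $2$-forms on a vector space $H$, with associated planes $P_i\subset H^*$. Suppose they cannot be split into two nonempty groups whose spans meet trivially. Then $\dim\langle\alpha_i\rangle\geq\dim\sum P_i-1$.
\end{LEM}

\begin{proof}
Single indices satisfy the inequality. Let $J$ be a maximal nonempty set of indices that does, and suppose it is proper. Choose a minimal $K$, disjoint from $J$, such that some $\sum_{K}a_i\alpha_i$ is a nonzero element of $\langle\alpha_j\rangle_{j\in J}$. By minimality, adjoining $K$ raises the dimension of the span of the forms by $|K|-1$.

Give $\bigoplus_KP_i^*$ the symplectic form $\sum_K a_i\alpha_i$. In this space the image of $(\sum_JP_j)^\perp$ is orthogonal to the image of $H$, which is not isotropic. So the former image is isotropic but not Lagrangian. Thus adjoining $K$ raises $\dim\sum P_i$ by at most $|K|-1$, contradicting the choice of $J$.
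\end{proof}

\begin{LEM}\label{low}
Assume $\Gamma>g^2$ and $\rho\in\{1,2\}$. Let $T$ be an orbit with $\dim x_i(T)\leq\rho$ for all $i$ and with a $\rho$-chain of length $s$. Then its defect is at least $\frac12\min(s,\Gamma)$.
\end{LEM}

\begin{proof}
Let $d=\dim T$ and $I=\{i:\dim x_i(T)=\rho\}$. At a general point of $\mathcal T$, let $\xi_i$ be the class of the tangent space of $x_i(\mathcal T)$, for $i\in I$. Then \eqref{mumford} reads
\begin{equation}\label{tensor}
\sum_{i\in I}\alpha_i\otimes\xi_i=0,
\end{equation}
where $\alpha_i$ is the pull-back of a local volume form on $x_i(T)$.

We first show that $\rk(\xi_i)_{i\in I}\geq\min(s,\Gamma)$. Say the chain is $1,\dots,s$, and suppose $\xi_l\in\langle\xi_1,\dots,\xi_{l-1}\rangle$ generically. Over $\overline{\Co(S)}$, choose a curve through a general point of $T$ on which $x_1,\dots,x_{l-1}$ are constant and $x_l$ is not. Along it $\xi_l$ stays in the fixed space $\langle\xi_1,\dots,\xi_{l-1}\rangle$, which therefore has dimension at least $\Gamma$ by Claim \ref{span}.

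If $\rho=1$, the $\alpha_i$ have rank $d$, and \eqref{tensor} gives $d+\rk(\xi_i)\leq k$.

Let $\rho=2$. Split $I$ into as many groups $J$ as possible such that the spans $\langle\alpha_i\rangle_{i\in J}$ are in direct sum. Then \eqref{tensor} holds on each group. With $r_J=\rk(\xi_i)_{i\in J}$, Lemma \ref{forms} gives
$$|J|\geq\rk(\alpha_i)_{i\in J}+r_J\geq \dim x_J(T)-1+r_J.$$
Suppose $r_J=1$, and take $i,j\in J$. The surfaces $x_i(T)$ and $x_j(T)$ then have the same tangent plane $\langle v,v'\rangle$, and $vv'\exp(\phi_i-\phi_j)=vv'$ in $\overline E$. These classes span at most $\binom g2$ dimensions, so $x_i-x_j$ is constant on $T$ by Claim \ref{span}. But then all terms of \eqref{tensor} indexed by $J$ have the same nonzero part of degree $0$ in $\Omega$, which is absurd. So $r_J\geq2$. Since $d\leq k-|I|+\sum_J\dim x_J(T)$, we get $k-d\geq\frac12\sum_Jr_J\geq\frac12\min(s,\Gamma)$.
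\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ have dimension $d$ and defect $c\geq1$. It suffices to show that $d$ or $2^g$ is $c$-small. Theorem \ref{structure} gives an orbit $T'$ whose defect $c'$ is $c$-small and whose projections have dimension at most $2$. If $\Gamma\leq\max(g^2,10c')$, then $2^g$ is $c$-small.

Otherwise, by Lemma \ref{low}, a maximal $2$-chain of $T'$ has length at most $2c'$. Fixing its points, we obtain an orbit $T''$ of defect at most $5c'$ whose projections are curves or points. It has a $1$-chain of length $\dim T''$, so $\dim T''\leq10c'$ by Lemma \ref{low}. Hence $d<k\leq15c'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The upper bound is Theorem \ref{main} if $d_k\geq2^g$, and is clear otherwise (we may take $\varepsilon\leq1$). For the lower bound, apply Remark \ref{rem} to the intersection of $g-1$ general members of $|2\Theta|$, which has genus $1+(g-1)2^{g-1}g!\leq(2g)^g$.
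\end{proof}

\section{Semiabelian Limits and Proof of Claim \ref{chain}}

Let $U$ be a finite-dimensional $\Q$-vector space, so that $U\otimes A$ is an abelian variety up to isogeny. Each $y\in U^*$ maps it to $A$, and we write $\omega(y)$ for the pull-back of $\omega\in V^*$. If $\operatorname{End}A=\Z$, the differences of points of an irreducible $T\subset U\otimes A$ generate $U_T\otimes A$ for a subspace $U_T\subset U$, the \emph{span} of $T$. The tangent spaces of $T$ then generate $U_T\otimes V$. Put $\cd T=\dim U_T-\dim T$.

For $A$ very general, the cohomology class of $T$ is invariant under the symplectic group, so it is a polynomial in the classes $y^*\theta$. Writing $d=\dim T$, we deduce:
\begin{itemize}
\item[$(*)$] In a family, $\int_{\mathcal T_s}|\omega_1(y_1)\wedge\dots\wedge\omega_d(y_d)|^2$ depends only on the $y_j$ and on the Hermitian Gram matrix of the $\omega_j$.
\end{itemize}

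A symmetric $j$-linear form $p$ on $U$ induces an alternating map $p:(U\otimes V)^j\to\bigwedge^jV$. Call $T$ \emph{$p$-isotropic} if this map vanishes on its tangent spaces. For $j\geq2$, call the family $\mathcal T$ \emph{strongly $p$-isotropic} if moreover
$$f\wedge p(v_1,\dots,v_{j-1},\phi(f^2))=0\qquad\text{for all }f\in V.$$
Here the $v_l$ are tangent to $T$, $\phi$ is the derivative of a local section, and $f^2$ is the symmetric matrix $ff^t$. Apart from the linear change of coordinates, a change of chart alters $\phi(f^2)$ by an element of $U\otimes f$, so the condition is intrinsic. By the parts of degree $0$ and $1$ in $\Omega$ of \eqref{mumford}, a family of orbits is strongly isotropic for every power sum $p_j=\sum x_i^j$, $j\geq2$.

From now on $T$ is $q$-isotropic for a positive definite quadratic form $q$ on $U$.

\begin{LEM}\label{inj}
Let $A$ be very general with $g\geq2$, and let $H$ be a general tangent space of $T$. A general $\omega\in V^*$ maps $H$ injectively to $U_T\otimes\Co$. In particular $\cd T\geq0$. Moreover $H^\perp=\{v\in U_T\otimes V:q(v,H)=0\}$ satisfies $\dim H^\perp/H\leq g\cd T$.
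\end{LEM}

\begin{proof}
As in \cite{P1}, put $T$ in a family and choose an irreducible fiber $\mathcal T_s$ with $\mathcal A_s$ isogenous to $A_1\times A_2$, where $\dim A_1=1$ and $\operatorname{End}A_2=\Z$. For the first statement it is enough to see that $\mathcal T_s\to U\otimes A_1$ is generically finite.

If it is not, the components $F\subset U\otimes A_2$ of its general fibers have a common span $0\neq U_F\subset U_T$, as there are only countably many subspaces. Isotropy gives $q(\zeta,\xi)=0$ for $\zeta$ tangent to $F$ and $\xi$ tangent to the image of $\mathcal T_s$ at the point below $F$. The space of these $\xi$ is constant along $F$, so $q(U_F,\xi)=0$. Take $0\neq u\in U_F$ and $y=q(u,\cdot)$. Then $\omega(y)$ vanishes on $\mathcal T_s$ when $\omega$ comes from $A_1$. By $(*)$ it vanishes for all $\omega$ and on all fibers, contradicting $y(u)>0$.

Finally, $\dim\omega(H^\perp)\leq\dim H+\cd T$. If $v\in H^\perp$ and $\omega(v)=0$, each of the other $g-1$ components of $v$ is orthogonal to $\omega(H)$. This gives the last statement.
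\end{proof}

We now degenerate. Let $g\geq3$ and $m=g-1$, and write
$$V=\Co\mathbf e_0\oplus W,\qquad z=(z_0,z'),\qquad\tau=\begin{pmatrix}\tau_{00}&e^t\\ e&\tau'\end{pmatrix}.$$
As $\operatorname{Im}\tau_{00}\to\infty$, the abelian variety tends to the extension $G$ of $B=W/(\Z^m+\tau'\Z^m)$ by $\Co^*$ given by the line bundle $L_e\in\operatorname{Pic}^0B$ attached to the point $e\in B$ (see \cite{FC}).

Apply semistable reduction to $\mathcal T$ at the generic point of a boundary divisor of this type. We get a smooth base $\overline S=S\sqcup\Delta$, where $\Delta=\{t=0\}$ is \'etale over the space of pairs $(B,e)$, and a semistable family $\mathcal Y\to\overline S$ whose general fiber resolves $T$. We may take $(t,e,\tau')$ as local coordinates, with $\exp(2\pi i\tau_{00})$ a power of $t$. Replace $T$ by its image under multiplication by a suitable positive integer, which affects none of our hypotheses. Then, by the N\'eron property, the map to $U\otimes\mathcal A$ extends over the smooth locus of $\mathcal Y/\overline S$ with values in the identity component.

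Each component $Y$ of the special fiber thus has a morphism $b:Y\to U\otimes B$, which lifts to $U\otimes G$ outside a simple normal crossing divisor $\sum D$. The orders of $\exp(2\pi iz_0)$ along the $D$ are vectors $\alpha_D\in U_T$, and
\begin{equation}\label{div}
(y\circ b)^*L_e=\sum_Dy(\alpha_D)D\quad\text{in }\operatorname{Pic}(Y)_\Q,\qquad y\in U^*.
\end{equation}
Everything varies in a family over $\Delta$, and we work over a very general point.

\begin{LEM}\label{component}
Suppose $\bigwedge_{j=1}^d\omega_j(y_j)\neq0$ on $T$, with all $\omega_j$ in a hyperplane of $V^*$. Then $\bigwedge\omega'_j(y_j)\neq0$ on some component $Y$, for suitable $\omega_j'\in W^*$.
\end{LEM}

\begin{proof}
Fix $(e,\tau')$. The Hermitian product on $W^*$ is given by $\operatorname{Im}\tau'$ and does not depend on $t$. Choose $\omega_j'\in W^*$ with the same Gram matrix as the $\omega_j$. By $(*)$, the $L^2$ norm of $\bigwedge\omega_j'(y_j)$ on the fiber over $t\neq0$ is a positive constant. This form extends to a section of the relative canonical bundle. If it vanished on every $Y$ it would be divisible by $t$, and its squared norm would be $O(|t|^2|\log|t||^d)$.
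\end{proof}

By Lemmas \ref{inj} and \ref{component} there are components on which $b$ is generically finite. Let $Y$ be one. We identify tangent vectors of $Y$ with their images in $U\otimes W$. For $f\in W$, let $\psi(f)$ and $\phi(f^2)$ be the derivatives of $b$ along a local section when $e$ moves in the direction $f$, respectively $\tau'$ moves in the direction $f^2$. On a subvariety of $Y$, all these vectors are taken along the subvariety.

\begin{LEM}\label{limit}
Let $\mathcal T$ be strongly $p$-isotropic. On $Y$ we have
\begin{equation}\label{onY}
p(v_1,\dots,v_j)=0,\qquad p(v_1,\dots,v_{j-1},\psi(f))=0.
\end{equation}
On $D$, with $p'=p(\alpha_D,\cdot,\dots,\cdot)$, we have $p'(v_2,\dots,v_j)=0$ and
\begin{equation}\label{onD}
f\wedge p'(v_2,\dots,v_{j-1},\psi(f))=f\wedge p'(v_2,\dots,v_{j-1},\phi(f^2))=0.
\end{equation}
The identities not involving $\psi$ or $\phi$ need only $p$-isotropy.
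\end{LEM}

\begin{proof}
Apply the definition to $F=r\mathbf e_0+f$, with $r\in\Co$. The field $\partial/\partial\tau_{00}$ is a multiple of $t\,\partial/\partial t$, so its contribution vanishes at $t=0$. Keeping the $z_0$-components for the moment, we get on $Y\setminus\bigcup D$
$$F\wedge p\big(v_1,\dots,v_{j-1},r\psi(f)+\phi(f^2)\big)=0.$$
Project to $W$ along $F$, divide by $r$ and let $r\to\infty$. This gives the second identity in \eqref{onY}. By continuity the displayed identity holds for logarithmic vector fields, so on $D$ we may take $v_1=\alpha_D\otimes\mathbf e_0$. As $r$ is arbitrary, \eqref{onD} follows. The other two identities come from $p$-isotropy in the same way.
\end{proof}

Fix a subspace $U_0$ with $U_T\subset U_0\subset U$, set $c=\dim U_0-d$, and take $q$-orthogonals inside $U_0$. A \emph{stratum of codimension $n$} is a component $Z$ of an intersection of $n$ of the divisors $D$, such that $b|_Z$ is generically finite and the corresponding $\alpha_D$ are independent. Let $R_Z$ be the span of these $\alpha_D$. We write $U_Z$ and $\cd Z$ for the invariants of $b(Z)$. Lemma \ref{limit} for $q$ gives
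\begin{equation}\label{count}
R_Z\subset U_Z^\perp,\qquad \dim U_Z^\perp/R_Z+\cd Z=c,
\end{equation}
and $\cd Z\geq0$ by Lemma \ref{inj}.

\begin{LEM}\label{normal}
Let $Z\subset Z_0$ be strata with $\dim Z_0-\dim Z=n$. At a general point of $b(Z)$ there is a limit $H_0$ of tangent spaces of $b(Z_0)$ which contains the tangent space $H$ of $b(Z)$ and satisfies
$$\dim H_0\cap(U_Z^\perp\otimes W)\geq n-m\cd Z.$$
The identities \eqref{onY} hold for $v_l\in H_0$ and with $\psi$ taken along $Z$.
\end{LEM}

\begin{proof}
Fix $B$ and consider the total spaces of $b(Z)\subset b(Z_0)$ as $e$ varies. Whitney's condition (a) holds generically \cite{W}: a limit of tangent spaces of the larger variety contains the tangent space of the smaller one. Such a limit surjects on the $e$-directions; let $H_0$ be its vertical part. The identities \eqref{onY} express the vanishing of the constant forms $p\wedge\iota_f(de_1\wedge\dots\wedge de_m)$, so they pass to the limit. Since $q(H_0,H)=0$, the orthogonal projection of $H_0$ to $U_Z\otimes W$ lies in $H^\perp$. Now apply Lemma \ref{inj} to $b(Z)$.
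\end{proof}

We need one more formula. Let $q'\mapsto\theta_{q'}$ be the linear map from quadratic forms on $U$ to numerical divisor classes with $\theta_{y^2}=y^*\theta$. Let $\sigma:CH_0(B)\to B$ be the sum. For a $1$-cycle $C$ on $Y$, a point $a\in B$ and $y,y'\in U^*$,
\begin{equation}\label{AJ}
\sigma\big(y'_*(y^*L_a\cdot C)\big)=\kappa\,(\theta_{yy'}\cdot C)\,a\quad\text{in }B\otimes\Q,
\end{equation}
where $\kappa=\pm1/m$ is a fixed constant. Indeed, the left side is an endomorphism of $B$ applied to $a$. This endomorphism is a scalar, it is symmetric and bilinear in $y,y'$, and for $y=y'$ its trace on $H_1(B,\Q)$ is $\pm2\,y^*\theta\cdot C$. If a point $a\in B$ varies algebraically with $\Delta$, we denote by $\partial a\in\operatorname{End}W$ its derivative with respect to $e$.

\begin{PROP}\label{quadrics}
Let $g\geq3$, and let $I$ be a space of rational quadratic forms on $U$ for which $\mathcal T$ is strongly isotropic. Then the dimension of the space of their restrictions to $U_T$ is $(\cd T)$-small.
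\end{PROP}

\begin{proof}
Take $U_0=U_T$, so $c=\cd T$. For $q'\in I$, Lemma \ref{limit} says that the map $q'(\alpha_D,b):D\to B$ is constant, and that every vector is an eigenvector of its derivative $\partial$. This derivative is therefore a scalar $\mu_D(q')$. Combining \eqref{div} with \eqref{AJ} and differentiating, we get
\begin{equation}\label{mu}
\sum_D(D\cdot C)\,\mu_D(q')=\kappa\,\theta_{q'}\cdot C.
\end{equation}

Choose a component $Z$ of some $D_1\cap\dots\cap D_n$, with $n$ maximal, such that $b|_Z$ is generically finite and the $\mu_{D_l}\in\operatorname{Hom}(I,\Co)$ are independent. On $Z$ we have $q'(\alpha_{D_l},\psi(f))=\mu_{D_l}(q')f$, so the $\alpha_{D_l}$ are independent and $Z$ is a stratum.

We claim that $n\leq mc$. Otherwise \eqref{count} and Lemma \ref{normal} for $Z\subset Y$ give a nonzero $v=\sum\alpha_{D_l}\otimes F_l\in H_0$. Then
$$0=q'(v,\psi(f))=\sum_l\mu_{D_l}(q')F_l\wedge f$$
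for all $q'$ and $f$, which forces $v=0$.

Let $C\subset Z$ be a curve cut out by ample divisors of $U\otimes B$. If $D\cdot C\neq0$, then $\mu_D$ is a combination of the $\mu_{D_l}$, by maximality of $n$. By \eqref{mu}, the forms $q'$ with $\theta_{q'}\cdot C=0$ for all such $C$ make up a subspace $I'\subset I$ of codimension at most $n$. Take $q'\in I'$. By the Hodge index theorem, $\theta_{q'}$ is numerically trivial on $b(Z)$. The morphism of Hodge structures $H^2(B)\to H^2(Z)$ defined by $q'$ thus kills $\theta$ and $H^{2,0}$. It is zero, because primitive cohomology is irreducible.

For general $\omega\in W^*$, consider the exterior algebra on $U_Z^*\otimes\langle\omega,\overline\omega\rangle$. By Lemma \ref{inj}, integration over $Z$ is a nonzero functional on it. It is therefore given by pairing with a nonzero element of degree $2\cd Z$. This element is annihilated by the $2$-form $q'\otimes(\omega\wedge\overline\omega)$, whose rank is $2r$ with $r=\rk q'|_{U_Z}$. Multiplication by a $2$-form of rank $2r$ is injective in degrees less than $r$, so $r\leq2c$. By \eqref{count}, every $q'\in I'$ has rank at most $r_0=2(m+2)c$ on $U_T$.

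Let $U'\subset U_T$ be the kernel of an element of maximal rank in $I'|_{U_T}$. All elements of $I'$ vanish on $U'\times U'$, since otherwise a general combination would have larger rank (cf.\ \cite{F}). Let $F$ be a component of a general fiber of $T\to(U/U')\otimes A$. By Lemma \ref{inj}, $U_F$ has codimension at most $c+gr_0$ in $U_T$. For $\zeta$ tangent to $F$ and $\xi$ tangent to $T$, the vanishing expression $q'(\zeta,\xi)$ depends only on $\xi$ modulo $U'\otimes V$. As in the proof of Lemma \ref{inj}, it follows that $q'(U_F,U_T)=0$. Hence $\dim I|_{U_T}\leq mc+(c+gr_0)^2$.
\end{proof}

To prove Claim \ref{chain} we descend along strata. Proposition \ref{quadrics} will show that most steps merely make two points differ by a constant. A long $3$-chain lets us choose these collisions so that each imposes a condition on normal vectors, and Lemma \ref{normal} limits how many such conditions there can be.

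\begin{proof}[Proof of Claim \ref{chain}]
Take $U=U_0=\Q^k$, with basis $\delta_i$, and $q=p_2$. Then $c$ is the defect and $m\geq3$. Suppose $T$ has a $3$-chain of length $s$. Using only forms $\omega$ from a general $3$-dimensional subspace of $V^*$, we can choose three covectors $\omega(x_i)$ for each index of the chain so that all of them are independent, and by Lemma \ref{inj} we can complete them to a coframe. Lemma \ref{component} gives a component $Y$ on which $b$ is generically finite and on which these $s$ points sweep out at least $3s$ dimensions. So $b(Y)$ has a $3$-chain of length at least $s/m$.

\emph{Step 1: relations on a stratum.} For $\gamma\in\Q^k$ put $q_\gamma=\sum\gamma_ix_i^2$. For a stratum $Z$ set
$$C_Z=\{\gamma\in U_Z^\perp: b(Z)\text{ is $q_\gamma$-isotropic}\},\qquad F_Z=\{\gamma\in U_Z^\perp:q_\gamma|_{U_Z}=0\}.$$
Then $F_Z\subset C_Z$, and $R_Z\subset C_Z$ by Lemma \ref{limit} for $p_3$. Restrict the family $b(Z)$ to a torsion locus in $\Delta$ on which $e$ is locally a constant in $\Q^m$. Such loci are Zariski dense and are \'etale over the moduli space of $B$. By \eqref{onD}, the restricted family is strongly $q_\alpha$-isotropic for all $\alpha\in R_Z$. Proposition \ref{quadrics} and \eqref{count} now give a $c$-small integer $P$ with
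$$\dim C_Z/F_Z\leq P\quad\text{for every stratum }Z.$$
Define the $c$-small integers
\begin{gather*}
n_1=m(3c+P)+1,\qquad n_2=(c+P+1)(c+1)(n_1+1),\\
\nu=n_2+c,\qquad M=2m\nu^2+\nu+1.
\end{gather*}
We assume $s/m\geq n_2M$ and derive a contradiction. All strata below have codimension at most $n_2$, so $\dim U_Z^\perp\leq\nu$.

Call a vector \emph{short} if its support has at most $2\nu$ elements. Every $\gamma\in F_Z$ is short: if $J$ is its support, the image of $U_Z$ in $\Q^J$ has codimension at most $\nu$ and is isotropic for a nondegenerate form. Let $\Pi_Z$ be the union of the supports of the short vectors of $U_Z^\perp$. It has at most $2\nu^2$ elements.

\emph{Step 2: moves.} Given $Z$ and a set of indices $\Pi\supset\Pi_Z$, a \emph{move} replaces $Z$ by a component $Z'$ of some $Z\cap D$ such that $\alpha_D\notin C_Z$, the map $b|_{Z'}$ is generically finite, and $Z'$ and $Z$ have the same image in $B^\Pi$. Then $Z'$ is a stratum. We have
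\begin{equation}\label{protect}
F_{Z'}\cap C_Z=F_Z,
\end{equation}
because an element of the left side is supported in $\Pi$, and $U_Z$ and $U_{Z'}$ have the same image in $\Q^\Pi$. Consider the integers
$$\dim C_Z/R_Z\leq c,\qquad\dim C_Z/F_Z\leq P,\qquad\dim U_Z^\perp/R_Z\leq c.$$
A move does not decrease either of the first two. If it preserves both, then $F_{Z'}\neq F_Z$, so $U_{Z'}\neq U_Z$ and the third does not decrease. Call a move \emph{regular} if it preserves all three. In any sequence of moves, fewer than $(c+P+1)(c+1)$ are irregular.

For a regular move, $U_{Z'}$ is a hyperplane in $U_Z$, and \eqref{protect} gives $\alpha_D\in\gamma^*+C_Z$ for some $\gamma^*\in F_{Z'}$. Let $J$ be the support of $\gamma^*$ and $J'=J\setminus\Pi$. By the definition of $\Pi_Z$, the image of $U_Z$ in $\Q^J$ contains $\Q^{J'}$. So the image of $U_{Z'}$ meets $\Q^{J'}$ in a $q_{\gamma^*}$-isotropic subspace of codimension at most one, and $|J'|\leq2$.
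\begin{itemize}
\item If $J'=\{l\}$, then $\delta_l$ is not in the image of $U_{Z'}$. Hence $l$ has rank $0$ over $\Pi$ on $Z'$.
\item If $J'=\{l,l'\}$, the image of $U_{Z'}$ contains a nonzero vector $u\delta_l+u'\delta_{l'}$, and $\gamma^*_lu+\gamma^*_{l'}u'=\gamma^*_lu^2+\gamma^*_{l'}u'^2=0$. So $u=u'$ and $\gamma^*_l=-\gamma^*_{l'}$. By isotropy, $\delta_l-\delta_{l'}$ is orthogonal to $U_{Z'}$. Thus $a=b_l-b_{l'}$ is constant on $Z'$.
\end{itemize}
In the second case we call the move a \emph{collision}. A collision is \emph{useful} if $l$ has rank at least $2$ over $\Pi$ on $Z'$, and in addition either $\partial a\neq0$ or $\gamma_l\neq\gamma_{l'}$ for some $\gamma\in C_Z$.

\emph{Step 3: existence of moves.} Suppose $Z$ has a $3$-chain $\Sigma$ of length at least $M$. Remove its last $M$ indices to get $\Sigma'$, and let $\Pi=\Pi_Z\cup\Sigma'$. We show that there is a move which is irregular or is a useful collision. Note that $\Sigma'$ remains a $3$-chain after any move.

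Let $r=\dim C_Z\leq\nu$. Taking ranks over $\Pi_Z$ as well lowers the sum of the successive ranks by at most $m|\Pi_Z|$. So among the removed indices there are $l_0,\dots,l_r$, each of rank at least $3$ over $\Pi$ and its predecessors. Choose integers $a_0,\dots,a_r$, not all zero, with $\sum a_j\gamma_{l_j}=0$ for all $\gamma\in C_Z$. Let
$$I_j=\{i\notin\Pi:\gamma_i=\gamma_{l_j}\text{ for all }\gamma\in C_Z\}.$$
Write $\Theta_i=b_i^*\Theta$, and let $h$ be the dimension of the image of $Z$ in $B^\Pi$. For $\mathbf i=(i_0,\dots,i_r)\in\prod I_j$, set $y_{\mathbf i}=\sum a_jx_{i_j}$, which vanishes on $C_Z$, and define a $1$-cycle on $Z$ by
$$C_{\mathbf i}=\Big(\sum_{i\in\Pi}\Theta_i\Big)^{h}\cdot\prod_{j=0}^r\Theta_{i_j}^2\cdot\Big(\sum_{i=1}^k\Theta_i\Big)^{\dim Z-h-2r-3}.$$
By \eqref{div} and \eqref{AJ},
\begin{equation}\label{sum}
\kappa\sum_{\mathbf i}(y_{\mathbf i}^*\theta\cdot C_{\mathbf i})\,e=\sum_{Z'}\sum_{\mathbf i}y_{\mathbf i}(\alpha_D)\,\sigma\big(y_{\mathbf i*}(Z'\cdot C_{\mathbf i})\big),
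\end{equation}
where $Z'$ runs over the components of the divisors $Z\cap D$ with $D\not\supset Z$.

All intersection numbers on the left are nonnegative. The one for $\mathbf i=(l_0,\dots,l_r)$ is positive. To see this, choose at a general point $h$ covectors from $B^\Pi$, two from each $b_{l_j}$ and one from $y_{\mathbf i}$, all independent, as the rank conditions allow. The corresponding product of semipositive forms is then nonzero. So the left side of \eqref{sum} has nonzero derivative $\partial$, and the same holds for the contribution of some $Z'$.

Take a nonzero term of this contribution. The $\Theta_i$ are semiample, so $Z'\cdot C_{\mathbf i}$ has positive degree. Also $y_{\mathbf i}(\alpha_D)\neq0$. Hence $Z'$ is a move, and each $i_j$ has rank at least $2$ over $\Pi$ on $Z'$. Suppose the move is regular. Then some $i_j$ lies in $J'$, so the move is a collision of indices $l,l'$ of rank at least $2$ over $\Pi$.

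If this collision were not useful, each $I_j$ would contain both or neither of $l,l'$, and $\partial a=0$. Now
$$y_{\mathbf i}(\alpha_D)=\gamma^*_l\Big(\sum_{j:\,i_j=l}a_j-\sum_{j:\,i_j=l'}a_j\Big).$$
By \eqref{AJ}, replacing one entry $l$ of $\mathbf i$ by $l'$ changes $\sigma(y_{\mathbf i*}(Z'\cdot C_{\mathbf i}))$ by a rational multiple of $a$. The terms therefore cancel in pairs modulo $\Q a$, and the contribution of $Z'$ has derivative zero. This contradiction completes Step 3.

\emph{Step 4: too many useful collisions.} Starting from $Y$, apply Step 3 a total of $n_2$ times. Among these moves there are $n=n_1$ consecutive useful collisions $Z_0\supset\dots\supset Z_n=Z$. Let $(l_j,l_j')$ be the colliding indices, $a^{(j)}=b_{l_j}-b_{l_j'}$ and $\rho_j=\delta_{l_j}-\delta_{l_j'}$. Then
$$U_{Z_j}^\perp=U_{Z_0}^\perp\oplus\langle\rho_1,\dots,\rho_j\rangle,\qquad C_{Z_j}=C_{Z_0}\oplus\langle\rho_1,\dots,\rho_j\rangle.$$
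Each pair belongs to all later sets $\Pi$. So the pairs are disjoint, and on $Z$ the index $l_j$ still has rank at least $2$ over $l_1,\dots,l_{j-1}$. Looking at the last nonzero $F_j$, we obtain:
\begin{itemize}
\item[$(**)$] If $F_j\in W$ and $\sum F_j\wedge\zeta_{l_j}=0$ for all $\zeta$ in a general tangent space of $Z$, then all $F_j$ vanish.
\end{itemize}

By \eqref{onD}, the linear map sending $\gamma\in C_Z$ to the function $f\wedge q_\gamma(\zeta,\psi(f))$ of $(\zeta,f)$ kills $R_Z$, so it has rank at most $c$. It sends $\rho_j$ to $f\wedge\zeta_{l_j}\wedge\partial a^{(j)}(f)$. If this vanishes for all $f$ and all $\zeta_{l_j}$ in a plane, then $\partial a^{(j)}$ is a scalar. The argument for $(**)$ thus shows that the images of the $\rho_j$ with $\partial a^{(j)}$ non-scalar are independent. So there are at most $c$ such $j$. For the others write $\partial a^{(j)}=\mu_j\in\Co$.

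Apply Lemma \ref{normal} to $Z\subset Z_0$. A vector of $H_0\cap(U_Z^\perp\otimes W)$ has the form $v=\sum\rho_j\otimes F_j+v'$ with $v'\in U_{Z_0}^\perp\otimes W$. Both $v$ and the $\rho_j$ are orthogonal to $F_{Z_0}$, the latter because $F_{Z_0}$ is supported in every $\Pi$. So $v'$ lies in a space of dimension at most $m(c+P)$. Since $n>m(3c+P)$, we can choose $v\neq0$ with $v'=0$ and with $F_j=0$ whenever $\partial a^{(j)}$ is not a scalar.

For $\zeta$ tangent to $Z$, $f\in W$ and $\gamma\in C_{Z_0}$ we then have
\begin{gather*}
0=p_3(v,\zeta,\psi(f))=\sum_j\mu_jF_j\wedge\zeta_{l_j}\wedge f,\\
0=q_\gamma(v,\zeta)=\sum_j(\gamma_{l_j}-\gamma_{l_j'})F_j\wedge\zeta_{l_j}.
\end{gather*}
As $m\geq3$, $(**)$ gives $\mu_jF_j=(\gamma_{l_j}-\gamma_{l'_j})F_j=0$. All the collisions are useful, so $v=0$, a contradiction.
\end{proof}

\section{Tropical Curves and Proof of Claim \ref{span}}

Let $\Lambda\subset\Omega$ be the $\Q$-span of the $\tau_{ab}$, $1\leq b\leq a\leq g$, ordered lexicographically by
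$$\tau_{11}\gg\tau_{22}\gg\tau_{21}\gg\tau_{33}\gg\tau_{32}\gg\tau_{31}\gg\dots>0.$$
Let $\Lambda_a$ be the convex subspace spanned by the $\tau_{bc}$ with $\max(b,c)\geq a$. We regard $\Lambda^g$ as a subset of $V\otimes\Omega$ and call its $g$ coordinates \emph{rows}.

A \emph{tropical curve} will be a finite connected graph with the following data. Each edge has a length $0<\ell_e\in\Lambda$. Each oriented edge has a slope $v_e\in\Z^g$, which changes sign with the orientation; the slopes are not all zero, and the outgoing slopes at each vertex sum to zero. Each vertex $w$ of the universal cover has a position $x_w\in\Lambda^g$, one of which is $0$. Positions change by $\ell_ev_e$ along edges, and by elements $\tau\lambda$, $\lambda\in\Z^g$, under deck transformations.

\begin{LEM}\label{trop}
A family $x:\mathcal C\to\mathcal A$ as in Claim \ref{span} gives a tropical curve with the following property. Given finitely many vertices $w$ and neighborhoods $O_w$ of $x_w$ in $V\otimes\Omega$, there is a nonempty open set of $s\in S$ such that, for each $w$, local sections through infinitely many points of $\mathcal C_s$ have derivative in $\phi_0+O_w$. Here $\phi_0$ depends only on $s$.
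\end{LEM}

\begin{proof}
Real symmetric matrices whose entries are widely separated in the above order are diagonally dominant. So they lie in a fixed rational polyhedral cone of semipositive matrices, and eventually in the interior of a single maximal cone of a smooth toroidal compactification. The order thus defines a monomial valuation, centered at the corresponding point, with value $\tau_{ab}$ on $q_{ab}=\exp(2\pi i\tau_{ab})$.

By \cite{dJ} we may assume that $S$ has a normal crossing compactification which maps to the toroidal one and over which $\mathcal C$ extends as a stable curve. Extend the valuation to $\Co(S)$. At its center the $q_{ab}$ are units times monomials in the local equations $t_i$ of the boundary. Their values are independent, so there are $N$ such equations. We index monomials $t^\ell$ by their values $\ell\in\Lambda$. Take the dual graph of the central curve, and give a node with local equation $yy'=t^{\ell_e}$ the length $\ell_e$.

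Write $\mathcal A_s=(\Co^*)^g/q^{\Z^g}$, with coordinates $u_a$, and translate so that a local section of $\mathcal C$ maps to the origin. The translation accounts for $\phi_0$. Cycles on $\mathcal C_s$ that do not cross the vanishing cycles are monodromy invariant, so they lift to $(\Co^*)^g$. The forms $x^*d\log u_a$ have constant periods on these cycles, hence extend to sections of the relative dualizing sheaf. Let $v_e$ be their residues.

Near a node, $u$ is $y^{v_e}$ times a unit. So near a smooth point of the component $w$ it is $t^{x_w}$ times a unit, with positions $x_w$ as in the definition. The slopes are not all zero because $\mathcal C_s$ generates $\mathcal A_s$. At such a smooth point, $\partial\log u/\partial\log q$ tends to $x_w$ as $t\to0$.
\end{proof}

Fix a tropical curve. Row $c$ of $x_w$, taken modulo $\Lambda_c$, is a function on the finite graph. It is constant, as one sees by summing the balancing condition over the vertices where it is maximal. Hence
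\begin{equation}\label{triangular}
x_{w,c}\in\Lambda_c,\qquad\text{and}\qquad v_{e,c}\neq0\ \Rightarrow\ \ell_e\in\Lambda_c.
\end{equation}
An \emph{$a$-cluster} is a connected component of the graph obtained by deleting the edges with $\ell_e\notin\Lambda_a$. It is \emph{active} if it has an edge with $v_{e,c}\neq0$ for some $c\geq a$. The whole graph is an active $1$-cluster.

Let $K$ be an active $a$-cluster with $a<g$. For $c\geq a$ the numbers $v_{e,c}$ form a cycle on $K$, so $\sum_{e\in K}\ell_ev_{e,c}v_e=\tau\lambda^c$ for some $\lambda^c\in\Z^g$. The symmetry $(\tau\lambda^c)_b=(\tau\lambda^b)_c$ for $b,c\geq a$ (compare \cite{Bl}) forces $\lambda^c=n_K\mathbf e_c$ with $n_K$ independent of $c$. Thus
\begin{equation}\label{positive}
\sum_{e\in K}\ell_ev_{e,c}^2=n_K\tau_{cc}\quad\text{for all }c\geq a,\qquad n_K>0.
\end{equation}

For an interval $I\subset[1,g]$, define $\overline E_I$ as we defined $\overline E$, using only the $\mathbf e_a$ and $\tau_{ab}$ with $a,b\in I$. For $x\in V\otimes\Omega$, let $[x]_I\in\overline E_I$ be the exponential of the corresponding block of $x$. Then $[x+x']_I=[x]_I[x']_I$ and $[\tau\lambda]_I=1$.

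If the interval $I'$ immediately follows $I$, there is a linear map with
\begin{equation}\label{product}
[x]_{I\cup I'}\longmapsto[x]_I\otimes[x]_{I'}
\end{equation}
for all $x$ satisfying \eqref{triangular}. It sets the mixed $\tau_{ab}$ to zero and keeps the terms having equal degrees in the $\mathbf e_a$ and in the $\tau_{ab}$ indexed by $I$.

\begin{PROP}\label{growth}
Let $0<n\leq m<g$, $a_0=m-n+1$, and let $K$ be an active $a_0$-cluster. The elements $[x_w]_{[a_0,m]}$, $w\in K$, span a space of dimension at least $\beta^{n-8}$.
\end{PROP}

\begin{proof}
We use induction on $n$, the case $n\leq8$ being trivial. For $a\geq a_0$, let $h_a(w)$ be row $a$ of $x_w$ modulo the convex subspace $\Lambda_{a+1}+\langle\tau_{ab}:b<a_0\rangle$. It records the coefficients of $\tau_{ab}$ for $a_0\leq b\leq a$. A \emph{node of level $a$} is a vertex of the universal cover lying over an active $a$-cluster in $K$.

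\emph{Step 1: a tree of nodes.} Let $w$ be a node of level $a<g$. Let $Q$ be the connected subgraph reached from $w$ along edges with $\ell_e\in\Lambda_a$ and $v_{e,c}=0$ for all $c>a$. A closed path in its image has $(\tau\lambda)_g=0$, so $\lambda=0$. Hence positions are well defined on this finite image, which we identify with $Q$.

The maximum of $h_a$ on $Q$ is attained at a node of level $a+1$. If not, every edge of the $a$-cluster at a maximizing vertex would belong to $Q$. Those leaving the set of maximizing vertices have $v_{e,a}<0$, so by balancing there are none. This set would then be the whole $a$-cluster, with $v_{e,a+1}=0$ throughout, contradicting \eqref{positive}. The same holds for the minimum.

If $h_a$ is not constant on $Q$, we say that $w$ \emph{branches}, and give it two children of level $a+1$ in $Q$ with different values of $h_a$. Otherwise we give it one child, which has the same $h_a$ as $w$. Passing to a child changes no $h_b$ with $b\neq a$. By \eqref{positive}, some node of level $a_0$ branches; take it as the root.

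\emph{Step 2: a criterion for independence.} Let $I$ be an interval starting at $a_0$. Consider a finite set of vertices and indices $a'_1<\dots<a_j'$ in $I$ such that each $h_{a_l'}$ is constant on the set. Let $a_0\leq a_1<\dots<a_i<a'_1$ with $i\leq j$, and let $a_0\leq b_l\leq a_l$. We claim that, on this set, the function
\begin{equation}\label{monomial}
\prod_{l=1}^i\big(\text{coefficient of }\tau_{a_lb_l}\text{ in }h_{a_l}\big)
\end{equation}
is a linear function of $[x_w]_I$.

The span of these functions is translation invariant, so we may subtract one position and assume $h_{a_l'}=0$. For a parameter $t$, put $f_{a_l}=\mathbf e_{a_l}+t^l\mathbf e_{a_l'}$, and $f_b=\mathbf e_b$ for the other $b<a_1'$. Set
$$\omega_l=\mathbf e_{a_l}^*-t^{-l}\mathbf e_{a_l'}^*,\qquad\xi_l=f_{a_l}f_{b_l}^t+f_{b_l}f_{a_l}^t.$$
Every $\omega_l$ kills every $f_b$, so $\det\big(\omega_l(x(\xi_{l'}))\big)$ is a linear function of $[x]_I$. Row $a'_l$ of the block involves only those $\tau_{bc}$ with an index greater than $a_l'$, so its value on $\xi_{l'}$ is $O(t^{l+1})$. As $t\to0$, the matrix therefore converges to a matrix which is triangular by \eqref{triangular}, and whose determinant is \eqref{monomial} times a power of $2$. A space of functions on a finite set is closed under limits, so the claim follows.

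\emph{Step 3: counting.} Let $j$ be a power of $2$. Call a node of level $a_0+4j-4$ in the tree \emph{$j$-rich} if every descending path of length $4j$ from it branches at least $j$ times. The root is $1$-rich. Take the largest $j$ with $9j\leq n$ for which there is a $j$-rich node.

Following both children at the first $j$ branchings below it, we obtain $2^j$ nodes of level $a_0+8j-4$. Each is separated from the others by a product of $j$ affine functions, one for each of these branchings, chosen to vanish on the other child. This product is a combination of functions \eqref{monomial}, and it also separates descendants of these nodes.

Suppose $18j>n$. The $2^j$ nodes have the same $h_a$ for the next $j$ values of $a$, which are at most $m$. By Step 2 their classes are independent, and $2^j\geq2^{n/18}\geq\beta^n$.

Suppose $18j\leq n$. None of the $2^j$ nodes is $2j$-rich, so from each of them descends a path of length $8j$ with fewer than $2j$ branchings. A random set of $j$ of these $8j$ levels avoids the branchings of a given path with probability at least $(5/7)^j$. So one such set works for at least $(10/7)^j$ paths. At these levels the endpoints of those paths have the same $h_a$ as the root. By Step 2 their classes are independent in $\overline E_I$, where $I=[a_0,a_0+16j-5]$.

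Each endpoint lies on a lift of an active $(a_0+16j-4)$-cluster, on which $[x_w]_I$ is constant. By \eqref{product} and induction, the dimension we want is at least
$$(10/7)^j\beta^{n-16j-4}\geq\beta^{n-8}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Claim \ref{span}]
Let $m=g-\rho$ and $I=[1,m]$. By Lemma \ref{trop} and Proposition \ref{growth}, for $s$ in a nonempty open set we can find at least $\beta^{g-10}$ points $p\in\mathcal C_s$ at which a plane has been chosen, and derivatives $\phi_p$ of sections through them, such that the $[\phi_p]_I$ are independent.

The group $GL(V)$ acts on $\overline E$, and this independence survives a small change of basis. So we may assume that the vertical part of each of these planes projects isomorphically onto the last $\rho$ coordinates. The plane at $p$ then contains the graph of a unique $\phi_p'$ whose last $\rho$ rows vanish. Its class maps to a nonzero multiple of $[\phi'_p]_I$ under a linear map $\overline E\to\overline E_I$: set to zero the $\tau_{ab}$ not indexed by $I$, and take the coefficient of $\mathbf e_{m+1}\cdots\mathbf e_g$.

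Finally, $[\phi_p]_I=[\phi_p']_I[\phi_p-\phi_p']_I$, and $\phi_p-\phi'_p$ has rank at most $\rho$. So the last factor lies in a fixed space of dimension at most $(1+mN)^\rho\leq g^6$. The $[\phi_p']_I$ therefore span a space of dimension at least $\beta^{g-10}/g^6=\Gamma$.
\end{proof}

\end{document}
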